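\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\brak}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Non-uniqueness of stationary measures without transverse irreducibility,
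and Lorenz 96 with arbitrary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider damped stochastic differential equations with an energy-conserving
quadratic nonlinearity, forced along an invariant subspace. We prove that a
positive top transverse Lyapunov exponent always produces a second stationary
measure. No irreducibility or hypoellipticity of the transverse linearization
is required.

We apply the method to the Lorenz 96 model with any number $N\ge4$ of modes and
any nonempty set of forced modes. There are never more than two ergodic
stationary measures. There are exactly two at small damping if and only if
$N\ge7$ and either the smallest distance between forced modes is three, or
exactly every fourth mode is forced. In all other cases the stationary measure
is unique at every damping. The second measure is geometrically ergodic outside
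an algebraic set, which is precisely the basin of the first. The proofs use no
computer assistance.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

The aim of this paper is to count the ergodic stationary measures of the weakly
damped stochastic Lorenz-96 (L96) system for every choice of forced modes. The
main tool is a general criterion for non-uniqueness which asks only for linear
instability of an invariant subspace.

Fix $N\ge4$ and let $H=\R^{\Z_N}$, with standard basis $\{e_j\}$. The L96
system is
\begin{equation}\label{eq:L96}
\dee u^j_t=(u_t^{j+1}-u_t^{j-2})u_t^{j-1}\,\dee t-\eps u_t^j\,\dee t
+\sqrt\eps\,\sigma_j\,\dee W_t^j,\qquad j\in\Z_N,
\end{equation}
where $\eps>0$ and the $W^j$ are independent Brownian motions. Let
$I=\{j:\sigma_j\neq0\}$, assumed nonempty. The \emph{gap} after $k\in I$ is the
least $g\ge1$ with $k+g\in I$. We call $I$ \emph{sparse} if all gaps are at
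least $3$. A sparse set $I$ is \emph{unstable} if
\begin{equation}\label{eq:unstable}
N\ge7\quad\text{and}\quad
\text{either some gap equals $3$ or all gaps equal $4$,}
\end{equation}
and is \emph{stable} otherwise.

For sparse $I$, the subspace $H_I=\operatorname{span}\{e_k:k\in I\}$ is almost
surely invariant. It carries an Ornstein--Uhlenbeck process whose Gaussian
stationary measure $\mu^I$ does not depend on $\eps$. We write
$\lambda^\perp_\eps$ for the top Lyapunov exponent of the linearization
transverse to $H_I$. Bedrossian, Blumenthal and Punshon-Smith
\cite[Theorem 1.1]{BBPS25} studied the case where all gaps equal $3$ and
$N\ge9$, and found exactly two ergodic stationary measures for small $\eps$.
Our main result replaces that hypothesis by a necessary and sufficient one.

\begin{theorem}\label{thm:main}
For all $N\ge4$, $I\ne\emptyset$ and $\eps>0$, the system \eqref{eq:L96} has
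\emph{at most two} ergodic stationary measures. Moreover, the following hold.
\begin{itemize}
\item[(a)] If $I$ is not sparse, the stationary measure is unique and has a
smooth positive density.
\item[(b)] If $I$ is stable, then $\lambda^\perp_\eps=-\eps$ for all $\eps$. If
$I$ is unstable, then $\lambda^\perp_\eps$ has a positive limit as $\eps\to0$.
\item[(c)] If $I$ is sparse and $\lambda_\eps^\perp<0$, the law of $u_t$
converges weakly to $\mu^I$ for every $u_0\in H$.
\item[(d)] If $I$ is sparse and $\lambda_\eps^\perp>0$, there are \emph{exactly
two} ergodic stationary measures, $\mu^I$ and a measure $\mu$ equivalent to
Lebesgue measure. There is an algebraic set $Z\subsetneq H$, depending only on
$N$ and $I$, outside which the density of $\mu$ is smooth and positive. For
$u_0\in Z$ the law of $u_t$ converges weakly to $\mu^I$. For $u_0\notin Z$ and
bounded measurable $\varphi$,
\begin{equation}\label{eq:mix}
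\Big|\E_{u_0}\varphi(u_t)-\int\varphi\,\dee\mu\Big|
\le\mathcal V(u_0)\,e^{-\gamma t}\sup|\varphi|,
\end{equation}
where $\gamma>0$ and $\mathcal V:H\setminus Z\to[1,\infty)$ is continuous.
\end{itemize}
In particular, uniqueness fails for some $\eps$ if and only if $I$ is unstable,
and it then fails for all small $\eps$.
\end{theorem}

When $I$ is unstable and no gap exceeds $4$, the exceptional set is linear:
\begin{equation}\label{eq:Zlinear}
Z=\begin{cases}
H_I\oplus\R\mathbf f,\quad\mathbf f=\sum_{k\in I}e_{k+2},
&\text{if all gaps equal $3$},\\
H_I&\text{otherwise}.
\end{cases}
\end{equation}
In general it is not (Example \ref{ex:nonlinear}). We do not decide whether
there are one or two ergodic measures at a value of $\eps$ where
$\lambda^\perp_\eps=0$.

\subsection*{A heuristic explanation of Theorem \ref{thm:main}}

Near $H_I$, a forced mode $k$ rotates the pair $(u^{k+1},u^{k+2})$ and passes a
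signal along $k-2\to k-1\to k+1$. Rotation alone gives no growth. Growth can
arise locally, when $k+3$ is also forced and deforms the rotation into a
hyperbolic matrix. It can also arise globally, when no gap exceeds $4$ and the
signal travels around the ring. Apart from cancellations at $N=4$ and $N=6$,
this gives \eqref{eq:unstable}.

The difficulty is that growth may be confined to a few transverse directions,
while others decay for every realization of the noise. Then $H_I$ is a saddle,
and some solutions converge to it almost surely. One must find a larger
invariant set which does repel.

\subsection*{Plan for the paper}

Section \ref{sec:abs} proves the general criterion, Theorem \ref{thm:abs}.
Section \ref{sec:outline} reduces Theorem \ref{thm:main} to a list of
propositions. These are proved in Sections \ref{sec:hypo}, \ref{sec:LE} and
\ref{sec:drift}, with one matrix computation left to Appendix
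\ref{app:bracket}.

\subsection*{Discussion}

Theorem \ref{thm:abs} applies to any damped, energy-conserving quadratic system
whose noise spans an invariant subspace. The dynamics on that subspace may be
nonlinear. Examples include Galerkin truncations of the 3D Navier--Stokes
equations forced on all two-dimensional modes, and of the 2D equations forced
on all modes of a sublattice. In the latter case the transverse linearization
splits according to the cosets of the sublattice, and the theorem says that one
unstable summand is enough. We do not estimate the exponents in these examples.

\begin{remark}\label{rmk:correction}
The transverse linearization is reducible even when all gaps equal $3$. Indeed,
the nonlinearity of \eqref{eq:L96} vanishes on $H_I\oplus\R\mathbf f$, so
$u_t=y_t+e^{-\eps t}\mathbf f$ is a solution whenever $y_t$ is a solution in
$H_I$. Two statements in the May 2025 version of \cite{BBPS25} therefore need
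correction. The matrices in its Proposition 4.3 all annihilate $\mathbf f$, so
they do not generate $\mathfrak{sl}(H_I^\perp)$. Also, the convergence in its
Theorem 1.1 fails for $u_0=\mathbf f\notin H_I$. Theorem \ref{thm:main}
confirms the count of measures in \cite{BBPS25} and supplies the correct basin.
It also shows that the restriction $N\ge9$ there is necessary. We use no result
of \cite{BBPS25} in the proofs.
\end{remark}

\subsection*{Relation to prior work}

The closest works are \cite{BBPS25} and the paper of Hairer and Stacy
\cite{HS}, both preceded by the study of Lorenz '63 in \cite{CZH}. Hairer and
Stacy compute the limit of the Lyapunov exponent of an irreducible linear
system driven by a slow Ornstein--Uhlenbeck process. For L96 they obtain
non-uniqueness and sharpen the estimate $\lambda_\eps^\perp/\eps\to\infty$ of
\cite{BBPS25} to an explicit positive limit \cite[Theorem 3.8]{HS}. We use
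their general theorem, on suitable irreducible pieces, for the second half of
Theorem \ref{thm:main}(b). Part (a) is standard when two adjacent modes are
forced, and part (c) is an extinction statement of a familiar kind (compare
\cite{CZH,BHT}).

The passage from instability to non-uniqueness in these works, and in
stochastic persistence theory \cite{Ben,BS}, needs a positive growth rate for
\emph{every} stationary measure of the transverse projective process. In
\cite[Theorem 2.3]{BBPS25} this comes from assuming that process geometrically
ergodic. Strickler \cite{Str} treats block triangular linearizations of
switched systems with a given invariant face. Our contributions are the
construction of a repelling set from the top exponent alone, and the
classification for L96.

Several ingredients are adapted from elsewhere. Lemma \ref{lem:linear}(c) is a
version of the non-random filtration of Furstenberg and Kifer \cite{FK}. The
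averaging arguments in Lemma \ref{lem:average} and Section \ref{sec:drift}
follow Bena\"im \cite{Ben}. Proposition \ref{prop:F} uses Poincar\'e's
convergence argument at a sink, and the derivation of a linear differential
equation from an ascending chain, as in \cite{NY}. Lemma \ref{lem:support} is a
scaling and saturation argument in the manner of \cite{JK,GHM}.

\section{Abstract result}\label{sec:abs}

Throughout, $\brak u=1+|u|$, and $C$ denotes a constant that may change from
line to line.

\subsection{Assumptions and statement of Theorem \ref{thm:abs}}

Let $H$ be a finite-dimensional Euclidean space and let $\{e_k\}_{k\in I}$ be
an orthonormal basis of a subspace $H_I$. For constants $q_k\ne0$, consider
\begin{equation}\label{eq:SDE}
\dee u_t=\big(B(u_t,u_t)-\Lambda u_t\big)\dee t+\sum_{k\in I}q_ke_k\,\dee W^k_t,
\end{equation}
where $B:H\times H\to H$ is bilinear and $\Lambda$ is linear.

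\begin{assumption}\label{ass:1}
There is $a>0$ such that $B(u,u)\cdot u=0$ and $\Lambda u\cdot u\ge a|u|^2$ for
all $u\in H$.
\end{assumption}

\begin{assumption}\label{ass:2}
For all $y\in H_I$, both $B(y,y)$ and $\Lambda y$ lie in $H_I$.
\end{assumption}

By It\^o's formula, solutions are global and satisfy
\begin{equation}\label{eq:moments}
\E|u_t|^2\le e^{-2at}|u_0|^2+C,\qquad\sup_{t\ge0}\E e^{\eta|u_t|^2}<\infty
\end{equation}
for small $\eta>0$. The transition kernels $P_t$ are Feller. Write
$\mu_{u,T}=\frac1T\int_0^TP_t(u,\cdot)\,\dee t$. By the Krylov--Bogoliubov
argument, any weak limit of measures $\mu_{x_n,n}$, $x_n\in H$, is stationary.

The restriction of \eqref{eq:SDE} to $H_I$ is the \emph{base process}. It is an
elliptic diffusion, and we use the following standard facts about it. On
bounded time intervals its law is equivalent to that of the Brownian motion
$y_0+\sum q_ke_kW_t^k$. Its transition probabilities are equivalent to its
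unique stationary measure $\mu^I$ and converge to it in total variation. In
particular, it is mixing and has trivial tail $\sigma$-field.

Let $\Pi^\perp$ be the orthogonal projection onto $H_I^\perp$, and write
$u=y+w$ with $y=\sum y^ke_k$ and $w=\Pi^\perp u$. Then
\[
\dot w=Q(w)-\Lambda^\perp w+\sum_{k\in I}y^kM_kw,
\]
where $Q(w)=\Pi^\perp B(w,w)$, $\Lambda^\perp w=\Pi^\perp\Lambda w$ and
$M_kw=\Pi^\perp(B(e_k,w)+B(w,e_k))$. The \emph{transverse Lyapunov exponent}
$\lambda^\perp$ is the top exponent of the linear equation obtained by dropping
$Q$ and taking $y_t$ to be the stationary base process.

\begin{theorem}\label{thm:abs}
Under Assumptions \ref{ass:1} and \ref{ass:2}, if $\lambda^\perp>0$, then
\eqref{eq:SDE} has a stationary measure $\mu$ with $\mu(H_I)=0$.
\end{theorem}

\subsubsection*{Summary of the proof of Theorem \ref{thm:abs}}

Let $\alpha$ range over $I\cup\{*\}$, and define derivations on functions of
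$w$ by
\[
D_*=(Q(w)-\Lambda^\perp w)\cdot\nabla,\qquad D_k=M_kw\cdot\nabla .
\]
Along solutions, $\frac{\dee}{\dee t}f(w_t)=(D_*f+\sum_ky_t^kD_kf)(w_t)$. We
construct an ideal of power series which is invariant under all $D_\alpha$. Its
generators $F$ solve a linear equation to leading order near $H_I$, and the
ideal is chosen so that \emph{every} nonzero initial vector of that equation
grows. If $\mu^I$ were the only stationary measure, $\log|F(w_t)|$ would then
grow linearly, contradicting \eqref{eq:moments}.

\subsection{Why a nonlinear set is needed}

\begin{example}\label{ex:nonlinear}
Take L96 with $N=12$, $I=\{0,3\}$ and $\eps$ small, so that
$\lambda^\perp_\eps>0$. The nonlinearity vanishes on $H_I\oplus\R e_7$ and on
$H_I\oplus\R e_8$. Solutions starting at $e_7$ or $e_8$ thus converge to $H_I$,
and both points lie in $Z$. In the notation of Section \ref{sec:ideal}, the
ideal defining $Z$ contains $w^{10}=-w^1-D_0^2w^1$. Hence it contains
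$D_Q^2w^{10}$, which equals $1$ at $e_7+e_8$. So $e_7+e_8\notin Z$.
\end{example}

\subsection{Preliminaries}

\subsubsection{Linear cocycles}

A \emph{module} is a finite-dimensional real vector space $E$ with
endomorphisms $C_\alpha$, $\alpha\in I\cup\{*\}$. A \emph{submodule} is a
subspace invariant under all of them. Put $C(y)=C_*+\sum y^kC_k$. With $y_t$
the base process, let
\[
\partial_tA_{s,t}=C(y_t)A_{s,t},\qquad A_{s,s}=\Id .
\]
The \emph{exponent} $\lambda(E)=\lim\frac1t\log\|A_{0,t}\|$ exists and is
almost surely constant, by the subadditive ergodic theorem. We set
$\lambda(0)=-\infty$. Thus $\lambda^\perp=\lambda(H_I^\perp)$, with
$C_*=-\Lambda^\perp$ and $C_k=M_k$.

\begin{lemma}\label{lem:linear}
Let $E\neq0$ be a module and let $y_0\in H_I$.
\begin{itemize}
\item[(a)] For each $\eta>0$ there is almost surely a finite $K$ with
$\|A_{s,t}\|\le Ke^{\lambda(E)(t-s)+\eta t}$ for all $0\le s\le t$.
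\item[(b)] For each submodule $L$, $\lambda(E)=\max\{\lambda(L),\lambda(E/L)\}$.
\item[(c)] If every nonzero submodule has positive exponent, then for each
$v\ne0$ we have $\limsup\frac1t\log|A_{0,t}v|>0$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The statement does not depend on the path on $[0,1]$, so we may take $y$
stationary. Choose $T$ with $\E\log\|A_{0,T}\|\le(\lambda(E)+\eta/2)T$. By
Birkhoff's theorem,
\[
\sum_{i<n}\log\|A_{iT,(i+1)T}\|=n\,\E\log\|A_{0,T}\|+o(n),\qquad
\int_{nT}^{(n+1)T}\|C(y_t)\|\,\dee t=o(n).
\]
Submultiplicativity gives
$\log\|A_{s,t}\|\le(\lambda(E)+\eta/2)(t-s)+o(t)$ as $t\to\infty$, uniformly in
$s\le t$.

(b) The inequality $\ge$ is clear. In a basis adapted to $L$ the cocycle is
block triangular. Its off-diagonal block has norm at most
$C\int_0^t\|A^L_{s,t}\|\brak{y_s}\|A^{E/L}_{0,s}\|\,\dee s$, and (a) gives the
reverse inequality.

(c) Let $S_s$ be the subspace of vectors $v$ with
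$\limsup_t\frac1t\log|A_{s,t}v|\le0$. It is determined by $(y_t)_{t\ge s}$. For
$\gamma\in L^1([0,s];H_I)$, let $A_{0,s}[\gamma]$ be the solution operator with
$\gamma$ in place of $y$. Let $R_s(v)$ be the span of all the vectors
$A_{0,s}[\gamma]v$. We claim that for every $y_0$ and $s>0$,
\begin{equation}\label{eq:tail}
\{v\in S_0\}=\{R_s(v)\subset S_s\}\quad\text{up to a null set.}
\end{equation}

The inclusion $\supset$ is clear. For the other, condition on $(y_t)_{t\ge s}$
and suppose $R_s(v)\not\subset S_s$. Choose a linear form $\xi$ vanishing on
$S_s$ but not on $R_s(v)$, and put $\Theta(\gamma)=\xi(A_{0,s}[\gamma]v)$. This
function is continuous on $L^1$ and analytic along lines. Continuous paths from
$y_0$ to $y_s$ are dense in $L^1$, so $\Theta$ does not vanish on all of them.
The conditional law of $y|_{[0,s]}$ is absolutely continuous with respect to
that of a Brownian bridge $\beta$. It therefore suffices to show that
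$\Theta(\beta)\ne0$ almost surely.

Take a countable set of smooth paths $h\neq0$ which is uniformly dense among
the continuous paths vanishing at $0$ and $s$. For each $h$ we can write
$\beta=\beta'+\zeta h$, where $\zeta$ is a nondegenerate Gaussian variable
independent of $\beta'$. A nonzero analytic function has countably many zeros.
So, almost surely, $\Theta(\beta)=0$ implies $\Theta(\beta+h)=0$ for every $h$.
By density this is impossible, which proves \eqref{eq:tail}.

By \eqref{eq:tail}, $\{v\in S_0\}$ agrees almost surely with the tail event
$\limsup_n\{R_n(v)\subset S_n\}$. Its probability is therefore $0$ or $1$, and
does not depend on $y_0$. The vectors for which it is $1$ form a subspace $L$.
If $v\in L$, then \eqref{eq:tail} and the Markov property give
$R_s(v)\subset L$. Taking $\gamma$ constant and differentiating at $s=0$ shows
that $L$ is a submodule. Clearly $\lambda(L)\le0$, so $L=0$.
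\end{proof}

\subsubsection{Escape maps}

\begin{definition}
A smooth map $F:H_I^\perp\to\R^m$, not identically zero, is an \emph{escape
map} if there are $m\times m$ matrices $C_\alpha$ such that, for all $\alpha$,
\begin{itemize}
\item[(F1)] $|F|\le C\brak w^C$ and $|D_\alpha F|\le Ce^{C|w|}|F|$ on
$H_I^\perp$;
\item[(F2)] $|D_\alpha F-C_\alpha F|\le C|w||F|$ near $w=0$;
\item[(F3)] every nonzero submodule of $(\R^m,(C_\alpha))$ has positive
exponent.
\end{itemize}
\end{definition}

By (F1) and Gr\"onwall's inequality, the set $\{u:F(w)=0\}$ and its complement
are both invariant.

\begin{lemma}\label{lem:average}
Let $F$ be an escape map, and let $\kappa(u)\ge\brak u$ be a continuous
function with $|D_*F+\sum y^kD_kF|\le\kappa|F|$. Let $x_n\in H$ satisfy
$F(\Pi^\perp x_n)\ne0$, and put $\mu_n=\mu_{x_n,n}$. If $\mu_n\to\mu^I$ weakly
and $\sup_n\int\kappa^2\dee\mu_n<\infty$, then
\[
\liminf_{n\to\infty}\frac1n\,\E_{x_n}\log\frac{|F(w_n)|}{|F(w_0)|}>0 .
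\]
\end{lemma}

\begin{proof}
Along solutions write $\dot F=C(y)F+|F|\,r(u)$. By (F2) and the definition of
$\kappa$, we have $|r|\le C\kappa\min(1,|w|)$. Since $\mu^I$ is carried by
$\{w=0\}$, Cauchy--Schwarz gives $\int|r|\,\dee\mu_n\to0$.

Let $\nu_n$ be the image of $\mu_n$ under $u\mapsto(y,v)$, where
$v=F(w)/|F(w)|$. These measures are tight. Pass to a subsequence which realizes
the $\liminf$ and along which $\nu_n\to\nu$. We have
$\frac{\dee}{\dee t}\log|F|=v\cdot C(y)v+v\cdot r$, and the first term is
uniformly integrable. So the $\liminf$ equals $\int v\cdot C(y)v\,\dee\nu$.

Let $\widehat{\mathcal L}$ be the generator of the projective process
$(y_t,A_{0,t}v/|A_{0,t}v|)$ over the base process. Take $\varphi(y,v)$ and
$\chi(w)$ smooth and compactly supported, with $\chi=1$ near $0$. Along
solutions of \eqref{eq:SDE}, the drift of $\varphi(y,v)\chi(w)$ differs from
$\widehat{\mathcal L}\varphi(y,v)$ by at most $C(|r|+\min(1,|w|))$. By It\^o's
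formula, the $\mu_n$-integral of this drift is $O(1/n)$. Hence
$\int\widehat{\mathcal L}\varphi\,\dee\nu=0$ for all such $\varphi$. By
Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, $\nu$ is stationary for the
projective process. Birkhoff's theorem now gives
\[
\int v\cdot C(y)v\,\dee\nu=\E_\nu\lim_{t\to\infty}\frac1t\log|A_{0,t}v|,
\]
which is positive by (F3) and Lemma \ref{lem:linear}(c).
\end{proof}

\subsubsection{Invariant ideals}

Let $R$ be either the polynomial ring $\R[w]$ or the ring of formal series
$\R[[w]]$, and let $\m$ be the ideal of elements vanishing at $0$. A subspace
of $R$ is \emph{invariant} if every $D_\alpha$ preserves it. Each $\m^n$ is
invariant.

If $W$ is a finite-dimensional quotient of two invariant subspaces, its dual
$W^*$ is a module under the transposes of the $D_\alpha$. We write
$\lambda[W]=\lambda(W^*)$. For example, $\lambda[R/\m]=0$ and
$\lambda[\m/\m^2]=\lambda^\perp$. For invariant $W'\subset W$, Lemma
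\ref{lem:linear}(b) gives
\begin{equation}\label{eq:max}
\lambda[W]=\max\{\lambda[W'],\lambda[W/W']\}.
\end{equation}

\begin{definition}
A nonzero invariant ideal $\J\subset\m$ is \emph{repelling} if
$\lambda[\J/\J']>0$ for every invariant subspace $\J'$ with
$\m\J\subset\J'\subsetneq\J$.
\end{definition}

Any such $\J'$ is an ideal. Also, $\J/\m\J$ is finite-dimensional because $R$
is Noetherian. The commutative algebra used below can be found in
\cite[\S\S2, 8]{Mat}.

\begin{lemma}\label{lem:idealF}
Let $\J$ be repelling, and let $W\subset\J$ be a finite-dimensional space of
convergent series which generates $\J$. Then any basis $F$ of $W$ satisfies
(F2) and (F3).
\end{lemma}

\begin{proof}
A convergent $f\in\J$ satisfies $|f|\le C|F|$ near $0$, and a convergent
$f\in\m\J$ satisfies $|f|\le C|w||F|$. This is clear for $R=\R[w]$. For
$R=\R[[w]]$ it holds because $R$ is faithfully flat over the ring of convergent
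series, so the coefficients expressing $f$ may be taken convergent.

The conclusion does not depend on the basis. Take $F=(F',F'')$, where $F''$ is
a basis of $W\cap\m\J$. Then $F'$ projects to a basis of $\J/\m\J$. So
$D_\alpha F'=C'_\alpha F'$ modulo $\m\J$, where the matrices $C'_\alpha$
represent the module $(\J/\m\J)^*$. The nonzero submodules of this module are
the spaces $(\J/\J')^*$, and these have positive exponent.

The entries of $F''$ and $D_\alpha F''$ lie in $\m\J$. Hence (F2) holds with
$C_*=C_*'\oplus\Id$ and $C_k=C_k'\oplus0$. A nonzero submodule either lies in
the first summand or has a quotient of exponent $1$. This proves (F3).
\end{proof}

\subsection{Construction of an escape map}

\begin{proposition}\label{prop:ideal}
If $\lambda^\perp>0$, then $R=\R[[w]]$ contains a repelling ideal.
\end{proposition}

\begin{proof}
Let $R_n=R/\m^n$. Consider the invariant ideals $J\subset R_n$ with
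$\lambda[R_n/J]\le0$. This class contains $R_n$. It is closed under
intersection by \eqref{eq:max}, since $R_n/(J\cap J')$ embeds in
$R_n/J\oplus R_n/J'$. It therefore has a smallest element $J_n$.

The image of $J_{n+1}$ in $R_n$ belongs to the class for $R_n$, and the
preimage of $J_n$ belongs to the class for $R_{n+1}$. By minimality, $J_{n+1}$
maps onto $J_n$. Thus $\J=\varprojlim J_n$ is an invariant ideal of $R$ whose
image in $R_n$ is $J_n$. We have $\J\subset\m$ because $\lambda[R_1]=0$, and
$\J\ne0$ because $\lambda[R_2]=\lambda^\perp>0$.

Suppose $\J'$ is invariant, $\m\J\subset\J'\subset\J$ and
$\lambda[\J/\J']\le0$. The kernel of $R/(\J'+\m^n)\to R_n/J_n$ is a quotient of
$\J/\J'$. By \eqref{eq:max}, $\lambda[R/(\J'+\m^n)]\le0$. Minimality of $J_n$
gives $\J\subset\J'+\m^n$ for all $n$. By Krull's intersection theorem,
$\J=\J'$.
\end{proof}

\begin{proposition}\label{prop:F}
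If $\lambda^\perp>0$, an escape map exists.
\end{proposition}

\begin{proof}
Let $\J$ be the ideal just constructed. Let $\phi^t$ be the flow of
$Q(w)-\Lambda^\perp w$. By Assumption \ref{ass:1}, $|\phi^tw|\le e^{-at}|w|$
for real $w$ and $t\ge0$. On a small complex ball about $0$ we have
$|\phi^tw|\le e^{-at/2}|w|$.

\emph{Step 1: choice of generators.} By the Artin--Rees lemma, there is $n_0$
with $\J\cap\m^{n_0}\subset\m\J$. The eigenvalues of $D_*$ on $\m^j/\m^{j+1}$
have real parts in $[-bj,-aj]$, where $b=\|\Lambda\|$. Let $\pi_n$ be the
spectral projection of $D_*$ on $R_n$ for the half-plane
$\{\operatorname{Re}z\ge-bn_0\}$. These projections preserve the $J_n$, are
compatible with the maps $R_{n+1}\to R_n$, and have bounded rank. Moreover
$\pi_{n_0}=\Id$.

Their limit is thus a finite-rank projection $\pi$ on $R$ which commutes with
$D_*$, preserves $\J$, and satisfies $f-\pi f\in\m^{n_0}$ for all $f$. So
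$W=\pi\J$ satisfies $\J=W+\m\J$, and it generates $\J$ by Nakayama's lemma. A
basis $F$ of $W$ obeys
\[
D_*F=GF
\]
for a constant matrix $G$.

\emph{Step 2: convergence and extension.} Fix $n$ with $an>2\|G\|$, and let $p$
be the part of $F$ of degree less than $n$. The polynomial $\rho=D_*p-Gp$
vanishes to order $n$. Hence
\[
\widetilde F=p+\int_0^\infty e^{-tG}\rho\circ\phi^t\,\dee t
\]
is holomorphic on the small complex ball. It solves
$D_*\widetilde F=G\widetilde F$ and agrees with $F$ modulo $\m^n$. For $j\ge n$,
the spectrum of $D_*$ on $\m^j/\m^{j+1}$ is disjoint from that of $G$. So
$\widetilde F-F$ has no lowest-order term, and $F=\widetilde F$ converges.
Lemma \ref{lem:idealF} gives (F2) and (F3).

Extend $F$ to $H_I^\perp$ by $F(w)=e^{-tG}F(\phi^tw)$, which is independent of
$t$ for $t$ large. The extension is analytic and solves $D_*F=GF$. The orbit of
$w$ enters any fixed ball about $0$ by a time $\tau=C(1+\log\brak w)$, so $F$
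grows at most polynomially.

\emph{Step 3: the global bound on $D_kF$.} Fix $k\in I$, and let
$Y_i=\operatorname{ad}_{D_*}^iD_k$. Replace $\Lambda^\perp$ by
$\theta\Lambda^\perp$ for a moment. The coefficients of $Y_i$ then become
homogeneous polynomials of degree $i+1$ in $(\theta,w)$. By Hilbert's basis
theorem, for some $n\ge1$ we have $Y_n=\sum_{i<n}g_iY_i$, with $g_i$
homogeneous of degree $n-i$. Setting $\theta=1$ gives
$|g_i(w)|\le C\brak w^{n-i}$.

Fix $w$ and put $f_i(t)=e^{-tG}(Y_iF)(\phi^tw)$. Since $D_*F=GF$, we have
$f_i'=f_{i+1}$. Also $f_n=\sum_{i<n}g_i(\phi^tw)f_i$. Let
$\omega(t)=1+e^{-at}|w|$, so that $|\omega'|\le a\omega$. The vector
$z=(\omega^{-i}f_i)_{i<n}$ then satisfies $|z'|\le C\omega|z|$. Therefore
\[
|D_kF(w)|\le|z(0)|\le e^{C(\tau+|w|)}|z(\tau)|.
\]
The $Y_i$ preserve $\J$, so $|Y_iF|\le C|F|$ near $0$ for $i<n$, as in Lemma
\ref{lem:idealF}. With $\tau$ as in Step 2, this gives
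$|z(\tau)|\le Ce^{2\tau\|G\|}|F(w)|$. This proves (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Suppose $\mu^I$ is the only stationary measure. Let $F$ be an escape map, and
fix $u_0$ with $F(w_0)\ne0$. By \eqref{eq:moments}, the measures $\mu_{u_0,n}$
are tight, so they converge to $\mu^I$. By (F1) and \eqref{eq:moments}, Lemma
\ref{lem:average} applies with $\kappa=Ce^{C|u|}$. Thus
$\E\log|F(w_n)|\to\infty$. This contradicts \eqref{eq:moments}, because $F$
grows at most polynomially.

So there is another stationary measure, and it must charge $H\setminus H_I$.
Both $H_I$ and its complement are invariant, so conditioning on
$H\setminus H_I$ gives $\mu$.
\end{proof}

\section{Preliminaries and outline for L96}\label{sec:outline}

\subsection{Setup and notation}

We return to \eqref{eq:L96}, whose drift is $X(u)=B(u,u)-\eps u$ with
$B(u,v)^j=(u^{j+1}-u^{j-2})v^{j-1}$. Assumption \ref{ass:1} holds, and
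$B(e_j,e_j)=0$. Writing $E_{i,j}$ for the matrix units, set
\begin{equation}\label{eq:M}
M_j=B(e_j,\cdot)+B(\cdot,e_j)
=E_{j+1,j+2}-E_{j+2,j+1}-E_{j+1,j-1}+E_{j-1,j-2},\qquad j\in\Z_N.
\end{equation}
If $I$ is sparse and $k\in I$, then $M_k$ annihilates $H_I$ and has range in
$H_I^\perp$. So $B(y,y)=0$ on $H_I$, Assumption \ref{ass:2} holds, and the
notation agrees with Section \ref{sec:abs}. The module $H_I^\perp$ has
$C(y)=M(y)-\eps$, where $M(y)=\sum_{k\in I}y^kM_k$.

For unstable $I$, let $I_0$ be the set of $k\in I$ followed by a gap of minimal
length. Let $\mathfrak g$ be the Lie algebra generated by $\{M_k\}_{k\in I}$.
We need only one fact about $\mathfrak g$, proved in Appendix
\ref{app:bracket}.

\begin{proposition}\label{prop:rankone}
If $I$ is unstable and $k\in I_0$, then $E_{k'-1,k+1}\in\mathfrak g$ for some
$k'\in I$. If the gap after $k$ is $3$, one may take $k'=k+3$.
\end{proposition}

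We fix such a $k'$ for each $k\in I_0$, with $k'=k+3$ when the gap is $3$.

\subsection{The exceptional set}\label{sec:ideal}

Let $I$ be unstable and $k\in I_0$. Put $D_Q=Q(w)\cdot\nabla$. Let
$\J_k\subset\R[w]$ be the ideal generated by $w^{k+1}$ and its images under all
words in $D_Q$ and the $D_i$, $i\in I$. It is homogeneous and depends only on
$N$, $I$ and $k$. For homogeneous $f$ we have $D_*f=D_Qf-\eps\deg(f)f$, so
$\J_k$ is the smallest invariant ideal containing $w^{k+1}$. Define
\[
Z_k=\{u\in H:f(w)=0\text{ for all }f\in\J_k\}.
\]
Let $L_k$ be the largest submodule of $H_I^\perp$ on which $w^{k+1}$ vanishes.
Since $D_Q$ raises degrees, the linear forms in $\J_k$ are exactly those
vanishing on $L_k$. Thus
\begin{equation}\label{eq:ZL}
H_I\subset Z_k\subset H_I\oplus L_k\ne H .
\end{equation}

Choose $d$ such that $\J_k$ is generated in degrees at most $d$. Let $F_k$ be a
basis of the space of elements of $\J_k$ of degree at most $d$. Each $D_i$
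preserves this space. Each entry of $D_*F_k$ is a combination of entries of
$F_k$ with affine coefficients. Hence $F_k$ satisfies (F1), and there is
$C_0\ge1$ with
\begin{equation}\label{eq:Fbound}
\Big|D_*F_k+\sum_{i\in I}y^iD_iF_k\Big|\le C_0\brak u|F_k|.
\end{equation}
In particular, $Z_k$ and its complement are invariant.

\begin{proposition}\label{prop:hypo}
If $I$ is unstable, the sets $Z_k$, $k\in I_0$, coincide; call this set $Z$. If
$I$ is not sparse, put $Z=\emptyset$. In both cases the following hold.
\begin{itemize}
\item[(a)] At most one stationary measure gives $Z$ zero mass. Such a measure
has a smooth positive density on $H\setminus Z$.
\item[(b)] For each $t>0$ and compact $K\subset H\setminus Z$, there is a
nonzero measure $\nu$ with $P_t(u,\cdot)\ge\nu$ for all $u\in K$.
\end{itemize}
\end{proposition}

\subsection{Transverse Lyapunov exponents}

\begin{proposition}\label{prop:LE}
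If $I$ is stable, then $\lambda_\eps^\perp=-\eps$. If $I$ is unstable, the
following hold.
\begin{itemize}
\item[(a)] $\lambda^\perp_\eps$ has a positive limit as $\eps\to0$.
\item[(b)] $\lambda\big(\bigcap_{k\in I_0}L_k\big)\le-\eps$.
\item[(c)] If $\lambda^\perp_\eps>0$, there is $k\in I_0$ such that
$e_{k'-1}\notin L_k$ and every nonzero submodule of $H_I^\perp/L_k$ has
positive exponent.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:attract}
Let $I$ be sparse and let $L\subset H_I^\perp$ be a submodule with
$\lambda(L)<0$. Let $Y\subset H_I\oplus L$ be closed and almost surely
invariant. Then for every $u_0\in Y$, the law of $u_t$ converges weakly to
$\mu^I$.
\end{proposition}

By \eqref{eq:ZL} and Propositions \ref{prop:hypo} and \ref{prop:LE}(b), this
applies to $Y=Z$.

\begin{corollary}\label{cor:Z}
Let $I$ be unstable and $\eps>0$. For $u_0\in Z$, the law of $u_t$ converges
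weakly to $\mu^I$. In particular, $\mu^I$ is the only stationary measure
carried by $Z$.
\end{corollary}

\subsection{Drift condition and proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:drift}
Let $I$ be unstable and $\lambda_\eps^\perp>0$. There are $T>0$,
$\vartheta<1$ and a continuous $\mathcal V:H\setminus Z\to[1,\infty)$ with
compact sublevel sets such that $P_T\mathcal V\le\vartheta\mathcal V+C$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A stationary measure always exists, by \eqref{eq:moments}, which uses only
Assumption \ref{ass:1}. So (a) follows from Proposition \ref{prop:hypo}. Part
(b) is contained in Proposition \ref{prop:LE}, and (c) is Proposition
\ref{prop:attract} with $Y=H$. In particular, the stationary measure is unique
unless $I$ is unstable.

Let $I$ be unstable. An ergodic measure gives $Z$ mass $0$ or $1$. By
Proposition \ref{prop:hypo}(a) and Corollary \ref{cor:Z}, there are at most two.

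Now suppose $\lambda_\eps^\perp>0$. Propositions \ref{prop:drift} and
\ref{prop:hypo}(b) are the drift and minorization hypotheses of Harris' theorem
\cite{HM} for $P_T$ on $H\setminus Z$. That theorem gives a unique
$P_T$-invariant probability measure $\mu$ on $H\setminus Z$, with
\[
\|P_{nT}(u,\cdot)-\mu\|_{TV}\le C\mathcal V(u)e^{-\gamma nT}.
\]
Each $\mu P_t$ is also $P_T$-invariant, so $\mu$ is stationary. The distance to
$\mu$ is nonincreasing in time, so \eqref{eq:mix} holds after multiplying
$\mathcal V$ by a constant. Proposition \ref{prop:hypo}(a) and Corollary
\ref{cor:Z} give the rest of (d).
\end{proof}

\subsection{Agenda for the remaining sections}

Section \ref{sec:hypo} proves Proposition \ref{prop:hypo}. Section \ref{sec:LE}
proves Propositions \ref{prop:LE} and \ref{prop:attract}, together with formula
\eqref{eq:Zlinear}. Section \ref{sec:drift} proves Proposition
\ref{prop:drift}.

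\section{Hypoellipticity and irreducibility}\label{sec:hypo}

In this section $I$ is either unstable or not sparse. In the first case we fix
$k\in I_0$ and put $\ell=u^{k+1}$ and $U=H\setminus Z_k$. In the second case we
put $\ell=1$ and $U=H$. We identify vectors with constant vector fields and
matrices with linear vector fields.

\subsection{Generating the constant vector fields}

\begin{lemma}\label{lem:rules}
Let $\mathfrak a$ be a Lie algebra of polynomial vector fields such that
\begin{itemize}
\item[(R1)] $e_i\in\mathfrak a$ for all $i\in I$;
\item[(R2)] if $e_j\in\mathfrak a$, then $M_j\in\mathfrak a$;
\item[(R3)] in the unstable case, if $E_{k'-1,k+1}\in\mathfrak a$, then
$e_{k'-1}\in\mathfrak a$.
\end{itemize}
Then $\mathfrak a$ contains all constant vector fields.
\end{lemma}

\begin{proof}
The bracket of a constant field $c$ with a linear field $M$ is $Mc$. Since
$M_je_{j+1}=-e_{j+2}$, it suffices by (R2) and induction to find two consecutive
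basis vectors in $\mathfrak a$. A gap of length $1$ provides them. If
$j,j+2\in I$, use $M_je_{j+2}=e_{j+1}$ when $N\ge5$, and
$M_j^2e_{j+2}=-e_{j+1}-e_{j+2}$ when $N=4$. If $I$ is unstable, then
$\mathfrak g\subset\mathfrak a$. Proposition \ref{prop:rankone} and (R3) then
give $e_{k'-1},e_{k'}\in\mathfrak a$.
\end{proof}

\subsection{H\"ormander's condition}

Let $\mathfrak h$ be the smallest Lie algebra which contains $\{e_i\}_{i\in I}$
and is stable under $[X,\cdot]$. The parabolic H\"ormander condition at $u$ says
that the values of $\mathfrak h$ at $u$ span $H$.

\begin{lemma}\label{lem:hormander}
The parabolic H\"ormander condition holds at every point of $U$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the space of combinations of elements of $\mathfrak h$ with
polynomial coefficients. Let $\mathfrak a$ be the space of polynomial fields
$Y$ such that $\ell^nY\in\mathcal D$ for some $n$. By the Leibniz rule, both
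spaces are Lie algebras stable under $[X,\cdot]$. Conditions (R1) and (R3) are
clear, and (R2) follows from $[e_j,X]=M_j-\eps e_j$. By Lemma \ref{lem:rules},
a power of $\ell$ belongs to the ideal
\[
\mathcal A=\{f\in\R[u]:fY\in\mathcal D\text{ for all polynomial fields }Y\}.
\]
H\"ormander's condition holds wherever some element of $\mathcal A$ is nonzero.
This settles the case $\ell=1$.

The identity $(Xf)Y=[X,fY]-f[X,Y]$ shows that the derivation $X$ preserves
$\mathcal A$. The same holds for $\partial_i$, $i\in I$. In characteristic
zero, a derivation preserving an ideal preserves its radical
\cite[Chapter I]{Kap}. For $f\in\R[w]$ we have $D_if=\partial_i(Xf)$ and
$D_*f=Xf-\sum y^iD_if$. Hence $\sqrt{\mathcal A}\cap\R[w]$ is an invariant ideal
containing $\ell$, and so it contains $\J_k$. Thus at each point of $U$ some
element of $\mathcal A$ is nonzero.
\end{proof}

The process started in $U$ stays in $U$. By H\"ormander's theorem
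\cite{Hor,IK}, it has transition densities $p_t(u,u')$ which are smooth on
$U\times U$.

We also use the process $\tilde u_t$ obtained from \eqref{eq:L96} by replacing
$X$ with $-X$. It does not explode, since $-X(u)\cdot u=\eps|u|^2$. It stays in
$U$ by \eqref{eq:Fbound}, and it has the same algebra $\mathfrak h$. So it too
has transition densities on $U$.

\subsection{Irreducibility}

\begin{lemma}\label{lem:support}
For every initial point in $U$ and every $t>0$, the laws of $u_t$ and
$\tilde u_t$ have support $H$.
\end{lemma}

\begin{proof}
We treat $u_t$; the proof for $\tilde u_t$ differs only in signs. Let $S_t$ be
the support of the law of $u_t$. By continuity of paths, each $x\in S_t$ is a
limit of points $x_\delta\in S_{t-\delta}$ as $\delta\downarrow0$. The solution
depends continuously on its initial point and on the noise path. So for
$h\in H_I$, the time-$\delta$ map of $\dot x=X(x)+h$ sends $S_{t-\delta}$ into
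$S_t$.

The invertible affine maps sending every $S_t$, $t>0$, onto itself form a
closed group. We check (R1)--(R3) for its Lie algebra $\mathfrak a$. Fix
$s\in\R$, $x\in S_t$ and $x_\delta$ as above.

For (R1), start from $x_\delta$ and take $h=\delta^{-1}se_i$. The endpoint
converges to $x+se_i$, which therefore lies in $S_t$.

For (R2), suppose $e_j\in\mathfrak a$. Take $h=0$ and start from
$x_\delta+\delta^{-1}se_j\in S_{t-\delta}$. Write the solution at time
$\delta\tau$ as $\delta^{-1}se^{-\eps\delta\tau}e_j+v(\tau)$. Since
$B(e_j,e_j)=0$,
\[
v'=se^{-\eps\delta\tau}M_jv+\delta X(v),\qquad v(0)=x_\delta .
\]
We have $v(1)\in S_t$ because $e_j\in\mathfrak a$, and $v(1)\to e^{sM_j}x$ as
$\delta\to0$. So $M_j\in\mathfrak a$.

For (R3), the flow of $E_{k'-1,k+1}$ is $x\mapsto x+s\ell(x)e_{k'-1}$. If it
preserves $S_t$, then $x+\R e_{k'-1}\subset S_t$ for all $x\in S_t$ with
$\ell(x)\ne0$. These points are dense in $S_t$, because $u_t$ has a density. So
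$e_{k'-1}\in\mathfrak a$.

By Lemma \ref{lem:rules}, $S_t$ is invariant under all translations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hypo}]
Suppose $u_0\in Z_i\setminus Z_k$ for some $i,k\in I_0$. Then $u_1$ has a
density, yet lies in the Lebesgue-null set $Z_i$. So the sets $Z_k$ coincide.

(a) A stationary measure on $U$ has a smooth density $f\ge0$ solving the
stationary Fokker--Planck equation. Since $\operatorname{div}X=-\eps N$, that
equation reads $\widetilde{\mathcal L}f=-\eps Nf$, where
$\widetilde{\mathcal L}$ is the generator of $\tilde u_t$. So $f(\tilde u_t)$
is a nonnegative local supermartingale. By Fatou's lemma and Lemma
\ref{lem:support}, $f(u)\ge\E_uf(\tilde u_1)>0$ for all $u\in U$. Distinct
ergodic measures are mutually singular, so there is at most one on $U$.

(b) Choose nonempty open sets $O,O'\subset U$ with $p_{t/2}\ge c>0$ on
$O\times O'$. The function $P_{t/2}(\cdot,O)$ is lower semicontinuous, and it
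is positive on $U$ by Lemma \ref{lem:support}. It is thus bounded below on $K$.
So $\nu$ can be taken to be a multiple of Lebesgue measure on $O'$.
\end{proof}

\section{The sign of the transverse Lyapunov exponent}\label{sec:LE}

\subsection{Preliminaries}

Let $I$ be sparse. Write $\mathsf s(A)$ for the largest real part of an
eigenvalue of $A$. We use the following special case of
\cite[Theorem 2.6]{HS}.

\begin{theorem}[Hairer--Stacy]\label{thm:HS}
Let $\{C_k\}_{k\in I}$ be real square matrices with no common invariant subspace
other than zero and the whole space. Let
$\dee y^k=-\eps y^k\dee t+\sqrt\eps\sigma_k\dee W^k$. As $\eps\to0$, the top
Lyapunov exponent of $\dot x=(\sum y^k_tC_k-\eps)x$ converges to
$\int\mathsf s(\sum y^kC_k)\,\dee\mu^I(y)$.
\end{theorem}

Proposition \ref{prop:LE} is proved in the next three subsections, which
together cover all sparse sets.

\subsection{Some gap is at least five}\label{sec:triangular}

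Let $i\in I$ be the right endpoint of such a gap. List the unforced indices in
the order in which they occur in $i-2,i-1,\dots,i+N-3$. For every $k\in I$, the
indices $k-2,\dots,k+2$ occur in this window without wrapping around.

By \eqref{eq:M}, $M(y)$ is then block lower triangular. Its diagonal blocks are
$1\times1$ zero blocks and, for each $k\in I$, the block
\begin{equation}\label{eq:block}
\begin{pmatrix}0&y^k\\y^{k+3}-y^k&0\end{pmatrix}
\quad\text{on}\quad V_k=\operatorname{span}\{e_{k+1},e_{k+2}\},
\end{equation}
where $y^{k+3}=0$ if $k+3\notin I$. By Lemma \ref{lem:linear}(b),
$\lambda_\eps^\perp$ is the largest exponent of a diagonal block. Zero blocks
and antisymmetric blocks have exponent $-\eps$. So $\lambda_\eps^\perp=-\eps$
if no gap equals $3$, which is the stable case.

Otherwise $I$ is unstable, and the blocks with $k\in I_0$ are irreducible.
Theorem \ref{thm:HS} gives (a), in the form
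\[
\lim_{\eps\to0}\lambda^\perp_\eps
=\max_{k\in I_0}\int\sqrt{\max\{y^k(y^{k+3}-y^k),0\}}\;\dee\mu^I(y)>0 .
\]

For (b), intersect $\bigcap L_k$ with the flag of submodules given by the
triangular form. The successive quotients are submodules of the diagonal
blocks. In a block with $k\in I_0$, the coordinate $w^{k+1}$ vanishes on this
submodule, so it is zero by irreducibility. All other blocks have exponent
$-\eps$.

For (c), choose $k\in I_0$ whose block has exponent $\lambda^\perp_\eps$. The
basis vectors listed after $V_k$ span a submodule contained in $L_k$. So
$(V_k+L_k)/L_k$ is a nonzero quotient of the irreducible block, and it has the
same exponent. A submodule strictly containing $L_k$ has a vector with
$w^{k+1}\ne0$. By Proposition \ref{prop:rankone} it contains $e_{k+2}$, and
hence also $M_ke_{k+2}=e_{k+1}$. Thus every nonzero submodule of
$H_I^\perp/L_k$ contains $(V_k+L_k)/L_k$. The identity $M_ke_{k+2}=e_{k+1}$
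also shows that $e_{k+2}\notin L_k$.

\begin{remark}
The blocks \eqref{eq:block} do not involve $N$. For these forcing sets, the
threshold for non-uniqueness can thus be chosen to depend only on the pairs
$(\sigma_k,\sigma_{k+3})$, $k\in I_0$.
\end{remark}

\subsection{All gaps are three or four, with at least seven modes}

Here $I$ is unstable. Put $L_*=\R\mathbf f$ if all gaps equal $3$, and $L_*=0$
otherwise. By \eqref{eq:M}, every $M_k$, $k\in I$, annihilates $L_*$.

\begin{lemma}\label{lem:cyclic}
We have $L_k=L_*$ for all $k\in I_0$, and the module $H_I^\perp/L_*$ is
irreducible.
\end{lemma}

\begin{proof}
For $k\in I$, \eqref{eq:M} gives
\[
D_kw^{k+1}=w^{k+2}-w^{k-1},\qquad D_k^2w^{k+1}=-w^{k+1}-w^{k-2},\qquad
D_kw^{k+2}=-w^{k+1}.
\]
So if $w^{k+1}$ vanishes on a submodule $L$, then on $L$
\begin{equation}\label{eq:relations}
w^{k+1}=w^{k-2}=0,\qquad w^{k+2}=w^{k-1}.
\end{equation}
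Let $i$ be the element of $I$ preceding $k$. Then $k-2$ is $i+1$ or $i+2$, and
in either case $w^{i+1}$ vanishes on $L$. By induction, \eqref{eq:relations}
holds for every $k\in I$.

If all gaps equal $3$, this says that $L\subset\R\mathbf f$. In general,
\eqref{eq:relations} gives $w^{i+2}=0$ when the gap after $i$ is $4$, and
$w^{i+2}=w^{k+2}$ when it is $3$. So one gap of length $4$ forces all $w^{k+2}$
and $w^{k-1}$ to vanish, and $L=0$. This proves $L_k=L_*$.

Fix $k\in I_0$. A submodule not contained in $L_*$ has a vector with
$w^{k+1}\ne0$, so it contains $e_{k'-1}$. For $i\in I$ we have
\[
M_ie_{i-2}=e_{i-1},\qquad M_ie_{i-1}=-e_{i+1},\qquad M_ie_{i+1}=-e_{i+2}.
\]
Following these relations around the ring produces every unforced basis vector.
\end{proof}

Since $\lambda(L_*)\le-\eps$, the lemma gives (b) and (c). It also gives
$Z\subset H_I\oplus L_*$, by \eqref{eq:ZL}. Conversely, $Q$ and all $M_k$,
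$k\in I$, vanish on $L_*$, so every generator of $\J_k$ vanishes there. This
proves \eqref{eq:Zlinear}.

We turn to (a). On $H_I^\perp/L_*$ the matrix $M(y)$ is traceless and has the
same nonzero eigenvalues as on $H$. By Theorem \ref{thm:HS},
\[
\lim_{\eps\to0}\lambda_\eps^\perp=\int\mathsf s(M(y))\,\dee\mu^I(y),
\]
and the integrand is continuous and nonnegative. By tracelessness, it suffices
to find one $y$ for which $M(y)$ has a nonzero real eigenvalue. We translate
the indices as convenient.
\begin{itemize}
\item Suppose $0,3\in I$ and $N\ge8$. Take $y=e_0+2e_3$. Section
\ref{sec:triangular}, applied to the set $\{0,3\}$, shows that $1$ is an
eigenvalue.
\item Suppose $I=\{0,3\}$ and $N=7$. For the same $y$, the nonzero components
of $M(y)w$ are
\[
w^2-w^6,\quad w^1,\quad2(w^5-w^2),\quad-2w^4,\quad w^5 .
\]
So $M(y)$ is invertible on the five-dimensional space $H_I^\perp$, and has a
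nonzero real eigenvalue.
\item Suppose $I=4\Z/N\Z$. Take $y=\sum_{k\in I}e_k$, and let $z>0$ solve
$z^3+z=1$. The vector with $(w^{k+1},w^{k+2},w^{k+3})=(-z^2,z,1)$ for all
$k\in I$ is an eigenvector with eigenvalue $z$.
\end{itemize}

\subsection{The two remaining cases}

Up to translation, the remaining sparse sets are $I=\{0\}$ with $N=4$, and
$I=\{0,3\}$ with $N=6$. Both are stable.

In the first case, $A_{0,t}=e^{-\eps t}\exp(M_0\int_0^ty^0_s\,\dee s)$. The
integral is $o(t)$ almost surely, so $\lambda_\eps^\perp=-\eps$.

In the second case, put $\xi=w^1+w^4$ and $\zeta=w^2-w^5$. The equation
$\dot w=M(y)w$ gives
\[
\dot\xi=(y^0-y^3)\zeta,\qquad\dot\zeta=-(y^0-y^3)\xi,
\]
which is a rotation. The submodule $\{\xi=\zeta=0\}$ has basis $e_1-e_4$,
$e_2+e_5$, and $M(y)$ is strictly triangular in this basis. By Lemma
\ref{lem:linear}(b), $\lambda_\eps^\perp=-\eps$. This completes the proof of
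Proposition \ref{prop:LE}.

\subsection{Attraction under a negative exponent}

\begin{proof}[Proof of Proposition \ref{prop:attract}]
Let $\bar y_t$ be the base process started at $0$ and driven by the same noise
as $u_t$. We show that $v_t=u_t-\bar y_t\to0$ almost surely. We have
\[
\dot v=(M(\bar y)-\eps)v+B(v,v).
\]
The space $E=H_I\oplus L$ is a module with negative exponent, which we call
$-4c$. Since $v_t\in E$ for all $t$, also $B(v_t,v_t)\in E$.

By Lemma \ref{lem:linear}(a), there is a deterministic $K\ge1$ such that, with
probability at least $1/2$, the cocycle on $E$ satisfies
$\|A_{s,t}\|\le Ke^{-3c(t-s)+cs}$ for all $s\le t$. On this event, Duhamel's
formula shows that $m(t)=\sup_{s\le t}e^{3cs}|v_s|$ obeys
\[
m(t)\le K|u_0|+CK\,m(t)^2\int_0^te^{-2cs}\,\dee s .
\]
By continuity, there is $r>0$ such that $m$ stays bounded when $|u_0|<r$. So
$h(u)=\PP_u(v_t\to0)$ is at least $1/2$ on $Y\cap\{|u|<r\}$.

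Without noise, $|u_t|=e^{-\eps t}|u_0|$. Hence for each $R$ there is $t$ such
that $P_t(u,\{|\cdot|<r\})$ is positive on $\{|u|\le R\}$. By lower
semicontinuity it is bounded below there. Two base processes driven by the same
noise converge to each other, so
$h(u_t)=\PP(v_s\to0\mid\mathcal F_t)$. It follows that $h$ is bounded below by
a positive constant on each bounded subset of $Y$.

By L\'evy's zero-one law, $h(u_n)$ converges to the indicator of
$\{v_t\to0\}$. By \eqref{eq:moments} and Fatou's lemma,
$\liminf|u_n|<\infty$ almost surely. So the indicator equals $1$.
\end{proof}

\section{Construction of the Lyapunov function}\label{sec:drift}

Let $I$ be unstable and $\lambda^\perp_\eps>0$. Fix $k$ as in Proposition
\ref{prop:LE}(c), and write $\J=\J_k$, $F=F_k$, $\ell=w^{k+1}$ and $j=k'-1$.
Theorem \ref{thm:abs} already gives a second stationary measure. To obtain a
rate we use the polynomial map $F$, whose zero set is $Z$ and which satisfies
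the better bound \eqref{eq:Fbound}.

\subsection{The polynomial ideal is repelling}

\begin{lemma}\label{lem:repelling}
The ideal $\J\subset\R[w]$ is repelling. Consequently, $F$ is an escape map.
\end{lemma}

\begin{proof}
Let $\J'$ be invariant, with $\m\J\subset\J'\subset\J$ and
$\lambda[\J/\J']\le0$. Put $W=\J/(\J'+\J\cap\m^2)$. This is a quotient of
$\J/\J'$, so $\lambda[W]\le0$. On the other hand, $W^*$ is a submodule of
\[
\big(\J/(\J\cap\m^2)\big)^*\cong H_I^\perp/L_k .
\]
By the choice of $k$, it follows that $W=0$. Thus every linear form vanishing
on $L_k$ is the linear part of an element of $\J'$. Since $e_j\notin L_k$,
there is $f\in\J'$ with $\partial_jf(0)=1$.

By Proposition \ref{prop:rankone}, the derivation $\ell\partial_j$ lies in the
Lie algebra generated by the $D_i$, so it preserves $\J'$. Hence
$\ell\partial_jf\in\J'$. But $\ell\partial_jf-\ell\in\m\J\subset\J'$, so
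$\ell\in\J'$. Since $\J$ is the smallest invariant ideal containing $\ell$, we
get $\J'=\J$. The last assertion follows from Lemma \ref{lem:idealF}.
\end{proof}

\subsection{The drift condition}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
On $H\setminus Z$ define
\[
\Psi(u)=|u|^2-\log|F(w)|,\qquad\Delta_T=\Psi(u_T)-\Psi(u_0).
\]
Since $F$ is a polynomial, $\Psi$ is bounded below and its sublevel sets are
compact in $H\setminus Z$. We take $\mathcal V=e^{p(\Psi-\inf\Psi)}$ for a
small $p>0$.

\emph{Step 1: large initial data.} Let $T\ge1$ and
$\Xi_T=|u_T|^2+C_0\int_0^T\brak{u_t}\dee t$. By \eqref{eq:Fbound},
\begin{equation}\label{eq:DeltaXi}
\big|\Delta_T+|u_0|^2\big|\le\Xi_T .
\end{equation}
It\^o's formula for $e^{\eps(\min(t,1)-1)}|u_t|^2$ gives
\[
|u_T|^2+\eps e^{-\eps}\int_0^T|u_t|^2\dee t
\le e^{-\eps}|u_0|^2+CT+\mathcal M_T,
\]
where $\mathcal M$ is a continuous martingale with quadratic variation
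$[\mathcal M]_T\le C\int_0^T|u_t|^2\dee t$. By Young's inequality there are
$p_0,C_1>0$, independent of $T$, such that
$\Xi_T\le e^{-\eps}|u_0|^2+C_1T+\mathcal M_T-\frac{p_0}2[\mathcal M]_T$.
Therefore
\begin{equation}\label{eq:expmoment}
\E e^{p\,\Xi_T}\le\exp\big(p(e^{-\eps}|u_0|^2+C_1T)\big),\qquad0<p\le p_0 .
\end{equation}
Define $R_T$ by $(1-e^{-\eps})R_T^2=(C_1+1)T$. By \eqref{eq:DeltaXi} and
\eqref{eq:expmoment}, $\E e^{p\Delta_T}\le e^{-p}$ whenever $|u_0|\ge R_T$.

\emph{Step 2: initial data near $Z$.} We claim that there are $T\ge1$ and
$\delta>0$ such that
\begin{equation}\label{eq:claim}
\E\Delta_T\le-1\quad\text{whenever }|u_0|\le R_T\text{ and }0<|F(w_0)|\le\delta .
\end{equation}
Suppose not. Then for each integer $n\ge1$, the points of
$\{|u|\le R_n\}\setminus Z$ with $\E\Delta_n>-1$ accumulate at some $z_n\in Z$.
By the Feller property, we can choose such a point $x_n$ for which
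$\mu_{x_n,n}$ and $\mu_{z_n,n}$ are within $1/n$ in the bounded-Lipschitz
metric.

Since $R_n^2=O(n)$, \eqref{eq:moments} bounds the second moments of both
sequences of measures uniformly in $n$. Every limit point of $\mu_{z_n,n}$ is
stationary and carried by $Z$, so it equals $\mu^I$ by Corollary \ref{cor:Z}.
Hence $\mu_{x_n,n}\to\mu^I$. By Lemma \ref{lem:repelling}, we may apply Lemma
\ref{lem:average} with $\kappa=C_0\brak u$. It gives
\[
\E_{x_n}\log\frac{|F(w_n)|}{|F(w_0)|}\to\infty .
\]
Meanwhile $\E_{x_n}|u_n|^2-|x_n|^2\le C$. So $\E_{x_n}\Delta_n\to-\infty$, a
contradiction.

\emph{Step 3: conclusion.} Fix $T$ and $\delta$ as in \eqref{eq:claim}. By
\eqref{eq:DeltaXi} and \eqref{eq:expmoment}, $\E e^{p_0|\Delta_T|}$ is bounded
for $|u_0|\le R_T$. Use the inequality $e^x\le1+x+x^2e^{|x|}$. In the region of
\eqref{eq:claim}, and for $p$ small, it gives
\[
\E e^{p\Delta_T}\le1-p+Cp^2\le1-p/2 .
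\]
On the remaining set $\{|u_0|\le R_T,\ |F(w_0)|\ge\delta\}$, the function
$P_T\mathcal V$ is bounded. Together with Step 1, this proves the proposition
with $\vartheta=\max\{e^{-p},1-p/2\}$.
\end{proof}

\appendix

\section{A rank-one element of the Lie algebra}\label{app:bracket}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
By translation, assume $k=0$.

\emph{The gap is $3$.} Let $\delta=1$ if $N=7$ and $\delta=0$ if $N\ge8$. From
\eqref{eq:M},
\[
M_0M_3=E_{1,1}-\delta E_{-1,4},\qquad M_3M_0=E_{2,2}-E_{2,-1}+E_{4,1}.
\]
So $S=[M_0,M_3]$ acts by
\[
Se_1=e_1-e_4,\qquad Se_4=-\delta e_{-1},\qquad Se_{-1}=e_2,\qquad Se_2=-e_2,
\]
and annihilates the other basis vectors. It is triangular, with simple
eigenvalues $1$ and $-1$ and all other eigenvalues zero. The corresponding
spectral projections are $\pi_+u=u^1v$ and $\pi_-u=\xi(u)e_2$, where
\[
v=e_1-e_4+\delta\big(e_{-1}+\tfrac12e_2\big),\qquad
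\xi(u)=u^2-u^{-1}-\delta\big(u^4+\tfrac12u^1\big),
\]
and superscripts denote coordinates.

The spectral projection of $\operatorname{ad}_S$ for the eigenvalue $-2$ is
$A\mapsto\pi_-A\pi_+$. It is a polynomial in $\operatorname{ad}_S$, so it
preserves $\mathfrak g$. Since $M_3v=e_2+e_5-\frac\delta2e_4$, we obtain
\[
\pi_-M_3\pi_+=\xi(M_3v)E_{2,1}=\big(1+\tfrac\delta2\big)E_{2,1}\in\mathfrak g .
\]

\emph{All gaps equal $4$.} If $N\ge12$, then $[M_0,M_4]=E_{3,1}$, and we take
$k'=4$. If $N=8$, then
\[
S=[M_0,M_4]=E_{3,1}-E_{7,5},\qquad[M_0,S]=E_{1,5}-E_{3,2}+E_{3,7},\qquad
[S,[M_0,S]]=2E_{3,5}.
\]
Translation of the indices by $4$ preserves $\mathfrak g$. So
$E_{7,1}\in\mathfrak g$, and we take $k'=0$.
\end{proof}

\end{document}
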